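# Automorphic simple sets are Δ⁰₃-automorphic: an optimal Conversion Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Conversion Theorem of Cholak and Harrington changes an automorphism of the lattice of c.e. sets on a c.e. set $A$ so that it becomes $\Delta^0_3$ inside $A$. We show that it can be made $\Delta^0_3$ everywhere, up to errors contained in c.e. sets almost disjoint from $A$. Hence automorphic simple sets are $\Delta^0_3$-automorphic. The previous bound was $\Delta^0_6$, and $\Delta^0_3$ is optimal. We also give a complete invariant for orbits of simple sets, and show that the orbit relation on simple sets is $\Sigma^0_5$-complete.

## 1. Results

Let $\mathcal E$ be the lattice of c.e. sets and $\mathcal E^*$ its quotient modulo finite sets. Write $\mathcal L^*(A)$ and $\mathcal E^*(A)$ for the lattices of c.e. supersets and c.e. subsets of $A$, modulo finite sets. An automorphism of $\mathcal E$ permutes the singletons, so we regard it as a permutation of $\omega$.

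For c.e. $A$, let
$$A^\perp=\{D\in\mathcal E: D\cap A\text{ is finite}\},$$
and let $\mathcal D(A)$ be the ideal generated by $A$ and $A^\perp$. We say that an automorphism $\Psi$ is

* *$\Delta^0_3$ on a set $X$* if some $f\le_T 0''$ makes $(W_{f(e)}\triangle\Psi(W_e))\cap\Psi(X)$ finite for all $e$;
* *$\Delta^0_3$ modulo an ideal $\mathcal I$* if, for some $f\le_T0''$, each $W_{f(e)}\triangle\Psi(W_e)$ is contained in $\Psi(I)$ for some $I\in\mathcal I$.

A *$\Delta^0_3$ automorphism* is one that is $\Delta^0_3$ on $\omega$. For $\Delta^0_n$, replace $0''$ by $0^{(n-1)}$.

### Previous results

Cholak and Harrington [4] proved the following.

1. **The Conversion Theorem** (Theorem 6.3). Every automorphism agrees on $\mathcal L^*(A)$ with one that is $\Delta^0_3$ on $A$.
2. Every automorphism is $\Delta^0_6$ modulo $\mathcal D(A)$ (Theorem 8.7). If $\mathcal E/\mathcal D(A)$ is a Boolean algebra, the bound is $\Delta^0_3$ (Theorem 7.17).
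3. Automorphic simple sets are $\Delta^0_6$-automorphic (Corollary 8.8). If both are promptly simple, the bound is $\Delta^0_3$ (Theorem 8.6).

The bound $\Delta^0_3$ was also known for hyperhypersimple sets, by [3] and Maass [7].

For arbitrary c.e. sets there is no such bound. Cholak, Downey and Harrington [2] constructed a $\Sigma^1_1$-complete orbit, and properly $\Delta^0_n$ orbits for all $n\ge 9$.

To my knowledge the two $\Delta^0_6$ bounds have not been lowered. Cholak's survey [1] records the one for simple sets. It also reports an unpublished bound of Harrington, "close to 6", for a different measure, the complexity of an infinitary formula defining the orbit. We do not consider that measure here.

### New results

**Theorem 1 (Optimal Conversion Theorem).** *Let $\Psi$ be an automorphism of $\mathcal E$ and let $A$ be any c.e. set.*

*(a) $\Psi$ is $\Delta^0_3$ modulo $\mathcal D(A)$.*

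*(b) There is an automorphism $\Lambda$ that equals $\Psi$ outside $A$ and is $\Delta^0_3$ modulo $A^\perp$.*

*(c) If $A$ is simple, this $\Lambda$ is a $\Delta^0_3$ automorphism. So automorphic simple sets are $\Delta^0_3$-automorphic.*

An automorphism that is $\Delta^0_3$ modulo $A^\perp$ is in particular $\Delta^0_3$ on $A$, so (b) strengthens the Conversion Theorem. Section 4 shows that $\Delta^0_3$ cannot be lowered to $\Delta^0_2$. It also shows that the first assertion of (c) fails for every coinfinite nonsimple $A$, for a suitable $\Psi$.

A *split* of $A$ is a c.e. set $S\subseteq A$ with $A-S$ c.e. The result on orbits extends to tuples and beyond simple sets.

**Theorem 2.** *Suppose each of $A_1,\dots,A_n$ is a split of some simple or cofinite set. For every automorphism $\Psi$ there is a $\Delta^0_3$ automorphism $\Lambda$ with $\Lambda(A_i)=\Psi(A_i)$ for all $i$.*

Let $\mathcal S_R(A)$ be the Boolean algebra of splits of $A$ modulo computable subsets of $A$. For c.e. $B\supseteq A$, define the *trace algebra*
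$$\operatorname{Tr}_A(B)=\{V\cap A: V\text{ is a split of }B\}.$$
It is a Boolean algebra of splits of $A$, and it contains all computable subsets of $A$. It is therefore closed under equality modulo such subsets, and we may view it as a subalgebra of $\mathcal S_R(A)$. Let $\mathfrak T(A)$ be the unindexed family of all these subalgebras.

**Theorem 3.** *Simple sets $A,\hat A$ are automorphic if and only if some $\Delta^0_3$ isomorphism $\mathcal S_R(A)\to\mathcal S_R(\hat A)$ carries $\mathfrak T(A)$ onto $\mathfrak T(\hat A)$.*

The earlier classification [4, Theorem 8.9] uses a $\Delta^0_6$ isomorphism of the superset lattices together with auxiliary "extendible" algebras.

**Theorem 4.** *The relation "$W_a$ and $W_b$ are automorphic simple sets" is $\Sigma^0_5$-complete. Moreover, there is a single simple set whose orbit has a $\Sigma^0_5$-complete index set.*

The same quantifier count applied to the $\Delta^0_6$ theorem gives only the upper bound $\Sigma^0_8$.

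The main new step is Lemma 3.2. It codes an arbitrary c.e. set, modulo $\mathcal D(A)$, by one effectively obtained split of $A$.

## 2. Preliminaries

Standard facts are in [9]. We write $X[s]$ for the part of $X$ enumerated by stage $s$, with $X[0]=\emptyset$ and $W_e[s]=\emptyset$ for $e\ge s$. Inclusion between Boolean combinations of c.e. sets is $\Pi^0_2$, and almost inclusion is $\Sigma^0_3$. The oracle $0''$ can search for a witness to any $\Sigma^0_3$ condition.

For splits of $A$, we write $=_R$ and $\subseteq_R$ for equality and inclusion in $\mathcal S_R(A)$. A split $S$ contained in a computable $R\subseteq A$ is computable, since $\overline S=\overline R\cup(A-S)$.

An isomorphism $\mathcal S_R(A)\to\mathcal S_R(\hat A)$ is $\Delta^0_3$ if $0''$, given an index of a split, computes an index of a split representing its image. The inverse is then $\Delta^0_3$ by search.

A sequence $(S_i)$ of splits of $A$ is an *effective list* if $S_i$ and $A-S_i$ are uniformly c.e. Two sequences of splits have the *same type* if each Boolean combination of the first is computable exactly when the corresponding combination of the second is. Complements are taken in the respective ambient sets.

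We use the following published results.

**Restriction Theorem** ([3, Theorem 1.2]; see [4, Theorem 6.1]). *For every automorphism $\Psi$ and c.e. set $A$, the induced isomorphism $\mathcal S_R(A)\to\mathcal S_R(\Psi(A))$ is $\Delta^0_3$.*

**Conversion Theorem** [4, Theorem 6.3]. *For every automorphism $\Psi$ and c.e. set $A$, some automorphism agrees with $\Psi$ on $\mathcal L^*(A)$ and is $\Delta^0_3$ on $A$.*

**Extension Theorem** (a special case of [4, Theorem 3.1]). *Let $(S_i)$ and $(\hat S_i)$ be effective lists of splits of noncomputable c.e. sets $A$ and $\hat A$, of the same type. Then there is an isomorphism $\Phi:\mathcal E^*(A)\to\mathcal E^*(\hat A)$ with $\Phi(S_i)=_R\hat S_i$ and $\Phi^{-1}(\hat S_i)=_RS_i$ for all $i$.*

**Soare** [8]. *Every automorphism of $\mathcal E^*$ is induced by a permutation of $\omega$. Infinite, coinfinite c.e. sets are automorphic in $\mathcal E$ if and only if they are automorphic in $\mathcal E^*$.*

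**Maass** [7]. *If $H,\hat H$ are hyperhypersimple and $\mathcal L^*(H),\mathcal L^*(\hat H)$ are $\Delta^0_3$-isomorphic, then $H$ and $\hat H$ are automorphic.*

In the Conversion Theorem we may take the new automorphism to equal $\Psi$ pointwise outside $A$. For infinite $A$, Soare's theorem shows that its restriction to $\mathcal E^*(A)$ is induced by a bijection $A\to\Psi(A)$. Use that bijection on $A$ and $\Psi$ elsewhere. The resulting permutation induces the same automorphism of $\mathcal E^*$. For finite $A$, use $\Psi$ itself.

## 3. Coding a c.e. set by one split

Write $X\le_AY$ if $X\subseteq Y\cup A\cup D$ for some c.e. $D$ disjoint from $A$. This is inclusion modulo $\mathcal D(A)$, and it is a $\Sigma^0_3$ relation on indices. Write $\equiv_A$ for the associated equivalence relation.

The first lemma is a variant of Friedberg's splitting construction [5]. A requirement counts as met only when its witness has also entered $A$.

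**Lemma 3.1.** *From indices of c.e. sets $A\subseteq B$ we can compute indices of a partition $B=B_0\sqcup B_1$ into c.e. sets with the following property. If $V$ is c.e. and $V\cap A\cap B_i=\emptyset$ for some $i<2$, then $V\le_AB$.*

*Proof.* Requirement $2e+i$ is *met at stage $s$* if
$$W_e[s]\cap A[s]\cap B_i[s]\ne\emptyset.$$
When $x$ enters $B$ at stage $s+1$, find the least requirement $2e+i$ that is not met at stage $s$ and has $x\in W_e[s]$. That requirement *takes* $x$ and puts it into $B_i$. If there is no such requirement, put $x$ into $B_0$.

Each requirement takes only finitely many elements of $A$. Indeed, once it takes an element of $A$, it is met from some later stage on and takes nothing further.

Suppose $W_e\cap A\cap B_i=\emptyset$, so requirement $2e+i$ is never met. The c.e. set
$$D=\{x:\exists s\ (x\in W_e[s]-B[s])\}$$
contains $W_e-B$. Each $x\in D\cap A$ enters $B$ after entering $W_e$, so it is taken by a requirement numbered at most $2e+i$. Hence $D\cap A$ is finite and $D-A$ is c.e. Finally, $W_e\subseteq B\cup(D-A)$. ∎

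**Lemma 3.2.** *From indices of c.e. sets $A\subseteq B$ we can compute an index of a split $S$ of $A$ such that, for every c.e. $C\supseteq A$, the following are equivalent:*

1. $C\le_AB$;
2. $\operatorname{Tr}_A(B)\subseteq\operatorname{Tr}_A(C)$;
3. $S\in\operatorname{Tr}_A(C)$.

*Proof.* Take $B_0,B_1$ from Lemma 3.1 and let $S=A\cap B_0$.

(1)⇒(2). Let $C\subseteq B\cup D$, with $D$ c.e. and disjoint from $A$. Let $B=V_0\sqcup V_1$ be a c.e. partition. The c.e. sets $C\cap(V_0\cup D)$ and $C\cap V_1$ cover $C$. By the reduction principle they contain c.e. sets $C_0$ and $C_1$, respectively, that partition $C$. Since $C_i\cap A\subseteq V_i$ for both $i$, we get $C_0\cap A=V_0\cap A$.

(2)⇒(3). This holds because $S\in\operatorname{Tr}_A(B)$.

(3)⇒(1). Let $C=C_0\sqcup C_1$ be a c.e. partition with $C_0\cap A=S$. Each $C_i$ is disjoint from $A\cap B_{1-i}$, so $C_i\le_AB$ by Lemma 3.1. Hence $C\le_AB$. ∎

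## 4. Optimal conversion

### Proof of Theorem 1

Put $\hat A=\Psi(A)$.

**(a)** We certify the two inclusions separately, one through $\Psi$ and one through $\Psi^{-1}$. This two-sided search follows the treatment of promptly simple sets in [4, Theorem 8.6].

Let $S_e$ be the split that Lemma 3.2 gives for $A\subseteq W_e\cup A$. Let $\hat S_j$ be the one it gives for $\hat A\subseteq W_j\cup\hat A$. By the Restriction Theorem, $0''$ computes from $e$ and $j$ indices of splits
$$\hat P_e=_R\Psi(S_e),\qquad P_j=_R\Psi^{-1}(\hat S_j).$$
Then
$$
\begin{aligned}
W_j\le_{\hat A}\Psi(W_e)
&\iff \Psi^{-1}(W_j)\le_AW_e\\
&\iff S_e\in\operatorname{Tr}_A(\Psi^{-1}(W_j)\cup A)\\
&\iff \Psi(S_e)\in\operatorname{Tr}_{\hat A}(W_j\cup\hat A)\\
&\iff \hat P_e\in\operatorname{Tr}_{\hat A}(W_j\cup\hat A).
\end{aligned}
$$
The first and third equivalences hold because $\Psi$ is an automorphism. The second is Lemma 3.2. The last holds because trace algebras are closed under $=_R$. Symmetrically,
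$$\Psi(W_e)\le_{\hat A}W_j\iff P_j\in\operatorname{Tr}_A(W_e\cup A).$$

Membership $P\in\operatorname{Tr}_A(B)$ is $\Sigma^0_3$ in the indices, since it says
$$\exists u,v\ (W_u\sqcup W_v=B\ \wedge\ W_u\cap A=P).$$
So $\{(e,j):W_j\equiv_{\hat A}\Psi(W_e)\}$ is c.e. in $0''$. Every $e$ occurs in some such pair. Let $f(e)$ be the first $j$ found.

**(b)** By the Conversion Theorem there are an automorphism $\Lambda$ equal to $\Psi$ outside $A$, and $h\le_T0''$ with $W_{h(e)}=^*\Lambda(W_e\cap A)$. With $f$ from (a), use $0''$ to search for $j$ such that
$$W_j\cap\hat A=^*W_{h(e)}\qquad\text{and}\qquad W_j\equiv_{\hat A}W_{f(e)}.$$
Both conditions are $\Sigma^0_3$ in the indices, and any index of $\Lambda(W_e)$ satisfies them. So the search halts.

For the $j$ found, $W_j\triangle\Lambda(W_e)$ has finite intersection with $\hat A$. It also lies in $\hat A\cup D$ for some c.e. $D$ disjoint from $\hat A$. Hence it lies in a member of $\hat A^\perp=\Lambda(A^\perp)$.

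**(c)** If $A$ is simple, $A^\perp$ is the ideal of finite sets. ∎

### Where automorphisms are automatically Δ⁰₃

**Lemma 4.1.** *If $\Psi$ is $\Delta^0_3$ on each of $X_1,\dots,X_k$, and these sets are Boolean combinations of c.e. sets, then $\Psi$ is $\Delta^0_3$ on their union.*

*Proof.* Let $f_l$ be the witness for $X_l$. Each $\Psi(X_l)$ is a fixed Boolean combination of c.e. sets. So $0''$ can search for $j$ such that $(W_j\triangle W_{f_l(e)})\cap\Psi(X_l)$ is finite for all $l$. Any index of $\Psi(W_e)$ is such a $j$, and any such $j$ is correct on the union. ∎

**Proposition 4.2.** *Let $X$ be a Boolean combination of c.e. sets. Every automorphism is $\Delta^0_3$ on $X$ if and only if $X$ has no infinite c.e. subset.*

*Proof.* Suppose $X$ has no infinite c.e. subset. It is a finite union of differences of c.e. sets, so by Lemma 4.1 we may assume $X=B-A$. Take $f$ from Theorem 1(a). For each $e$, the error on $\Psi(X)$ lies in $\Psi(B\cap D)$ for some c.e. $D$ disjoint from $A$. The set $B\cap D$ is a c.e. subset of $X$, so it is finite.

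Conversely, suppose $X$ has an infinite c.e. subset, and hence an infinite computable subset $R$. Lachlan showed that $\mathcal E^*$ has $2^{\aleph_0}$ automorphisms (see [8]). Copy permutations inducing them to $R$ by a computable bijection, and extend them by the identity. This gives automorphisms with $2^{\aleph_0}$ different actions on $\mathcal E^*(R)$. Each $f\le_T0''$ describes at most one of these actions. ∎

### Proof of Theorem 2

Choose c.e. $D_i$ disjoint from $A_i$ such that $A_i\cup D_i$ is simple or cofinite. Then $C=\bigcap_i(A_i\cup D_i)$ is also simple or cofinite. Distributing the intersection partitions $C$ into c.e. sets $C_1,\dots,C_k$. Each $C_l$ is contained in, or disjoint from, each $A_i$.

Let $\Lambda_0=\Psi$. By the Conversion Theorem, choose $\Lambda_l$ equal to $\Lambda_{l-1}$ outside $C_l$ and $\Delta^0_3$ on $C_l$. No step changes the image of any $A_i$.

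Since the $C_l$ are disjoint, $\Lambda_k$ equals $\Lambda_l$ on $C_l$. So $\Lambda_k$ is $\Delta^0_3$ on each $C_l$. It is $\Delta^0_3$ on $\overline C$ by Proposition 4.2, and hence on $\omega$ by Lemma 4.1. ∎

### Sharpness

*The level $\Delta^0_3$ is optimal.* Suppose $f=\lim_sf_s$ is $\Delta^0_2$. Then
$$\{x:\exists s\ge x\ (x\in W_{f_s(e)}[s])\}=^*W_{f(e)},$$
and an index of the left side is computable from $e$. So every $\Delta^0_2$ automorphism has a computable presentation. Soare [8] showed that all maximal sets are automorphic, but that some two are not automorphic by such an automorphism. Maximal sets are simple.

*Simplicity is necessary for the conversion in (c).* If $A$ is coinfinite and not simple, Proposition 4.2 gives an automorphism that is not $\Delta^0_3$ on $\overline A$. No change inside $A$ makes it $\Delta^0_3$.

Theorem 1(c) also gives a degree invariant.

**Corollary 4.3.** *For simple $A$, the Turing degree of $0''\oplus\{e:W_e\subseteq^*A\}$ depends only on the orbit of $A$.*

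*Proof.* If $f\le_T0''$ presents an automorphism taking $A$ to $\hat A$, then $W_e\subseteq^*A$ if and only if $W_{f(e)}\subseteq^*\hat A$. The other reduction is symmetric. ∎

In particular, among simple sets, having a semilow$_2$ complement is invariant under automorphisms.

## 5. A complete invariant

We first need to replace a $0''$-computable sequence of splits by an effective list. The next two lemmas streamline an argument from [4, §6.1].

Fix a noncomputable c.e. set $A$. Its *entry sets*
$$E_i=\{x\in A:\exists s\ (x\in W_i[s]-A[s])\}$$
form an effective list of splits. Note that $E_i\subseteq W_i$ and that $(W_i-A)\cup E_i$ is c.e.

**Lemma 5.1.** *Let $M\le_T0''$. There are sets $M_x$, decidable uniformly in $x\in A$, such that for each $k$ the set $\{x\in A:M_x(k)\ne M(k)\}$ is contained in a computable subset of $A$.*

*Proof.* Both $M$ and its complement are $\Sigma^0_3$. So there are uniformly c.e. sets $U_{k,j}$ such that

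* $k\in M$ if and only if $U_{k,j}$ is infinite for some odd $j$;
* $k\notin M$ if and only if $U_{k,j}$ is infinite for some even $j$.

Suppose $x$ enters $A$ at stage $s$. Put $k\in M_x$ if the least $j\le x$ with $|U_{k,j}[s]|\ge x$ exists and is odd.

Fix $k$, and let $j_0$ be least with $U_{k,j_0}$ infinite. Let $t(x)$ be the first stage at which $U_{k,j_0}$ has at least $x$ elements. Then $R=\{x:x\in A[t(x)]\}$ is a computable subset of $A$. For all large $x\in A-R$, the least $j$ above is $j_0$, so $M_x(k)=M(k)$. ∎

**Lemma 5.2.** *Let $(G_i)$ be splits of $A$ with indices computable in $0''$. There is an effective list $(T_i)$ of splits of $A$ such that $(E_i,T_i)_{i\in\omega}$ and $(E_i,G_i)_{i\in\omega}$ have the same type.*

*Proof.* A *state of length $n$* is a pair $\nu=(\sigma,\tau)$ of binary strings of length $n$. Order states by length and then lexicographically. Put
$$G(\nu)=\{x\in A:\forall i<n\ (E_i(x)=\sigma(i)\wedge G_i(x)=\tau(i))\}.$$
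Define $T(\nu)$ in the same way from the sets $T_i$ built below. The oracle $0''$ can find a c.e. index of $G(\nu)$, so
$$M=\{\nu:G(\nu)\text{ is infinite}\}\le_T0''.$$
Take $M_x$ from Lemma 5.1.

Call a state $(\sigma,\tau)$ of length $n$ *available* for $x\in A$ if

* $n\le x$;
* $\sigma(i)=E_i(x)$ for all $i<n$;
* every nonempty initial segment of the state, including the state itself, belongs to $M_x$.

The empty state is always available.

Process the elements $x$ of $A$ in order of enumeration. If some available state has not yet been *served*, choose the least such state and declare it served by $x$. Otherwise choose the least available state of maximal length. If the chosen state is $(\sigma,\tau)$, put $x\in T_i$ exactly when $i<|\tau|$ and $\tau(i)=1$. This defines an effective list.

*Claim 1. If $G(\nu)$ is finite, then $T(\nu)$ is computable.*

Let $\nu$ have length $n$. Choose a computable $R\subseteq A$ such that, for $x\in A-R$, the set $M_x$ is correct on all states of length at most $n$. Enlarge $R$ by the finitely many elements of $A$ that are less than $n$, lie in a finite $G(\mu)$ with $|\mu|=n$, or serve a state shorter than $n$.

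For $x\in A-R$, some state of length $n$ is available. So the state chosen for $x$ has length at least $n$, and its initial segment of length $n$ lies in $M$. That segment is not $\nu$. Thus the split $T(\nu)$ is contained in $R$, and is computable.

*Claim 2. If $G(\nu)$ is noncomputable, then $T(\nu)\ne\emptyset$.*

The split $G(\nu)$ has infinitely many elements outside each computable subset of $A$. So $\nu$ is available for infinitely many $x$. Only finitely many states precede $\nu$, so some $x$ serves it, and this $x$ lies in $T(\nu)$.

It remains to show that $G(\nu)$ is computable if and only if $T(\nu)$ is. This suffices, because every Boolean combination is a finite disjoint union of such sets.

Suppose one of the two is a computable set $R$, and call the other $Y$. Choose $j$ with $W_j=\overline R$. Then $R\cap E_j=\emptyset$. Also $A-E_j$ is computable, since its complement is $(W_j-A)\cup E_j$. Hence $Y-E_j$ is computable.

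Now consider the extensions $\nu'=(\sigma',\tau')$ of $\nu$, of one fixed length greater than $j$, with $\sigma'(j)=1$.

* If $R=G(\nu)$, every $G(\nu')$ is empty, so every $T(\nu')$ is computable by Claim 1.
* If $R=T(\nu)$, every $T(\nu')$ is empty, so every $G(\nu')$ is computable by Claim 2.

In either case $Y\cap E_j$ is computable, and therefore so is $Y$. ∎

Following [4], a split $S$ of $A$ *supports* a c.e. set $B\supseteq A$ if $(B-A)\cup S$ is c.e. Thus $E_i$ supports $W_i\cup A$. The trace algebra determines the supports.

**Lemma 5.3.** *$S$ supports $B$ if and only if every split of $A$ disjoint from $S$ belongs to $\operatorname{Tr}_A(B)$.*

*Proof.* Suppose $S$ supports $B$, and let $T$ be a split of $A$ disjoint from $S$. Then $B-T=((B-A)\cup S)\cup(A-T)$ is c.e. So $T$ is itself a split of $B$.

Conversely, put $U=A-S$. Apply Lemma 3.2 to the pair $U\subseteq U$, obtaining a split $T$ of $U$. By hypothesis $T\in\operatorname{Tr}_A(B)$, and hence $T\in\operatorname{Tr}_U(B)$. Lemma 3.2 gives $B\subseteq U\cup D$ for some c.e. $D$ disjoint from $U$. Therefore $(B-A)\cup S=B-U=B\cap D$ is c.e. ∎

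Equivalently, $S$ supports $B$ exactly when $\operatorname{Tr}_A(B)$ contains every element of $\mathcal S_R(A)$ disjoint from the class of $S$. In particular, the supports of $B$ are closed upward under $\subseteq_R$.

### Proof of Theorem 3

Necessity follows from the Restriction Theorem, since automorphisms preserve trace algebras.

For sufficiency, let $\Gamma$ be an isomorphism as in the statement. Since $A$ is simple, $\le_A$ coincides with $\subseteq^*$ on supersets of $A$. By Lemma 3.2, $B\mapsto\operatorname{Tr}_A(B)$ is an order-reversing isomorphism from $\mathcal L^*(A)$ onto $\mathfrak T(A)$. The same holds for $\hat A$. So $\Gamma$ induces an isomorphism
$$\Xi:\mathcal L^*(A)\to\mathcal L^*(\hat A).$$
By Lemma 5.3, $S$ supports $B$ if and only if $\Gamma(S)$ supports $\Xi(B)$.

Let $\hat E_i$ be the entry sets of $\hat A$. Use $0''$ to choose splits $G_i=_R\Gamma^{-1}(\hat E_i)$ and $\hat G_i=_R\Gamma(E_i)$. Apply Lemma 5.2 on both sides to get effective lists $(T_i)$ and $(\hat T_i)$. The four sequences
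$$(E_i,T_i)_i,\qquad(E_i,G_i)_i,\qquad(\hat G_i,\hat E_i)_i,\qquad(\hat T_i,\hat E_i)_i$$
have the same type. The first and last are effective lists. The Extension Theorem therefore gives an isomorphism $\Phi:\mathcal E^*(A)\to\mathcal E^*(\hat A)$ with
$$\Phi(E_i)=_R\hat T_i,\qquad\Phi^{-1}(\hat E_i)=_RT_i.$$

As in [4, §4], define, modulo finite sets,
$$\Lambda(W)=(\Xi(W\cup A)-\hat A)\cup\Phi(W\cap A).$$
We check that $\Lambda(W_i)$ is c.e. Put $\hat B=\Xi(W_i\cup A)$. Since $E_i$ supports $W_i\cup A$, the split $\hat G_i$ supports $\hat B$. Choose $j$ with $W_j=(\hat B-\hat A)\cup\hat G_i$. Then $\hat E_j$ supports $\hat B$, and $\hat E_j\subseteq\hat G_i$. Equality of types gives
$$\hat E_j\subseteq_R\hat T_i=_R\Phi(E_i).$$
Hence $(\hat B-\hat A)\cup\Phi(E_i)$ is c.e. Since $\Phi(E_i)\subseteq^*\Phi(W_i\cap A)$, the set $\Lambda(W_i)$ is c.e.

Symmetrically, the map defined from $\Xi^{-1}$ and $\Phi^{-1}$ takes c.e. sets to c.e. sets. The two maps preserve $\subseteq^*$ and are mutually inverse. So $\Lambda$ is an automorphism of $\mathcal E^*$ taking $A$ to $\hat A$, and Soare's theorem completes the proof. ∎

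## 6. The exact complexity of the orbit relation

### Upper bound

Simplicity is $\Pi^0_3$. By Theorem 1(c) and Soare's theorem, simple sets $W_a,W_b$ are automorphic if and only if there is an index of a partial $0''$-computable function $f$ such that

* $f$ is total;
* $\forall i,j\ (W_i\subseteq^*W_j\leftrightarrow W_{f(i)}\subseteq^*W_{f(j)})$;
* $\forall j\,\exists i\ (W_{f(i)}=^*W_j)$;
* $W_{f(a)}=^*W_b$.

The conjunction of these clauses is $\Pi^0_4$. So the relation is $\Sigma^0_5$.

### Lower bound

We need a uniform special case of Lachlan's construction of hyperhypersimple sets [6], which we prove in full.

**Lemma 6.1.** *From a $\Sigma^0_3$ index of a set $Z$ of even numbers we can compute an index of a c.e. set $H$ whose complement is partitioned into uniformly $\Delta^0_2$ sets $X_n$ (possibly empty). Writing $X_F=\bigcup_{n\in F}X_n$, we have:*

1. *$X_n$ is finite if and only if $n\in Z$.*
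2. *For each $e$ there is a finite or cofinite $F$ with $W_e-H=^*X_F$.*
3. *For each finite or cofinite $F$, the set $H\cup X_F$ is c.e.*

*Proof.* Since cofiniteness is $\Sigma^0_3$-complete, we can uniformly find a computable $g$ such that $n\in Z$ if and only if $W_{g(n)}$ is cofinite.

We use *slots* $m=\langle n,j\rangle$, each holding at most one number. Slot $m$ has *column* $c(m)=n$. It *dies* when $j$ enters $W_{g(n)}$, and is *permanent* if it never dies. Write $m\sim_em'$ if $c(m)=c(m')$ or both columns are at least $e$.

At stage $s$, slot $m$ *wants* a slot $m'>m$ *at level* $e\le m$ if

* the slots hold numbers $x$ and $x'$, respectively;
* $m\sim_em'$;
* $e$ is least such that $W_e[s]$ contains exactly one of $x,x'$, and it contains $x'$.

Stage $s$ has three steps.

(i) Empty all dead slots into $H$.

(ii) If some slot wants another, take the least such $m$, and the least $m'$ it wants. Slot $m$ *pulls* the number $x'$ from $m'$. Move $x'$ into $m$, and move all other numbers held by slots $\ge m$ into $H$.

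(iii) Fill each empty, live slot $m\le s$ with the least number not yet used.

Each slot pulls only finitely often. Indeed, once smaller slots have stopped pulling, the string $(W_e[s](x))_{e\le m}$ of the occupant $x$ of $m$ never decreases lexicographically, and each pull by $m$ increases it. So each permanent slot $m$ has a final occupant $a_m$.

Every number is eventually used, and numbers move only to smaller slots. Hence $\overline H=\{a_m:m\text{ permanent}\}$. Let $X_n=\{a_m:c(m)=n\}$. These sets are uniformly $\Delta^0_2$ and satisfy (1).

*Proof of (2).* We show by induction on $e$ that, in each $\sim_e$-class, $W_e(a_m)$ has the same value for almost all permanent $m$. There are finitely many classes, so this gives (2).

By induction, almost all $a_m$ in the class agree on $W_0,\dots,W_{e-1}$. If both values of $W_e$ occurred infinitely often, some permanent slot would want a larger one at all late stages. Then finitely many slots would together pull infinitely often, which is impossible.

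Let $\rho(e)$ be the eventual value on the class $\{m:c(m)\ge e\}$. This class has infinitely many permanent slots, because $Z$ contains no odd number.

*Proof of (3).* It suffices to fix $n$ and a $\sim_n$-class $K$, and to show that $H\cup\{a_m:m\in K\}$ is c.e.

Choose a permanent slot $r\ge n$ with $c(r)\ge n$, so large that every permanent $m\ge r$ satisfies
$$W_e(a_m)=\rho(e)\quad\text{for all }e\le\min(n,c(m)).$$
Choose a stage $s_0$ after which no slot $\le r$ pulls, slot $r$ holds $a_r$, and the membership of $a_r$ in $W_0,\dots,W_n$ has settled.

Enumerate $x$ into $V$ if, at the end of some stage $s>s_0$, it occupies a slot $m\in K$ with $m>r$, and the following holds:

> (∗) Every live slot $l$ with $r<l<m$ holds a number that belongs to $W_e[s]$ for all $e\le\min(n,c(l))$ with $\rho(e)=1$.

Then $V$ is c.e. and contains $a_m$ for every permanent $m>r$ in $K$. It remains to show that a number $x\in V-H$ never leaves $K$ after its witnessing stage $s$.

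Since $x\notin H$, every later pull by a slot below the current slot of $x$ pulls $x$ itself. So the slots strictly between $r$ and the current slot of $x$ keep their stage-$s$ occupants, unless they die.

Suppose $x$ first leaves $K$ at stage $t$, pulled from $m'\in K$ to $l\notin K$ at level $e$. Then $l>r$. Since $l\sim_em'$ but $l\not\sim_nm'$, we have $e<n$ and $c(l),c(m')\ge e$. By (∗), the occupant $y$ of $l$ satisfies $W_i[t](y)\ge\rho(i)$ for all $i\le e$. So, lexicographically,
$$(W_i[t](x))_{i\le e}>(W_i[t](y))_{i\le e}\ge(\rho(i))_{i\le e}=(W_i[t](a_r))_{i\le e}.$$
Also $r\sim_im'$ for all $i\le e$, and $e\le r$. Hence $r$ wants $m'$ at stage $t$, and some slot $\le r$ pulls. This contradicts the choice of $s_0$. ∎

### Completion of the proof of Theorem 4

For each $k$, let $Z_k=\{2n:n\in W_k^{0''}\}$, and let $H_k$ and $X^k_n$ be given by Lemma 6.1. For finite or cofinite $F,F'$,
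$$X^k_F\subseteq^*X^k_{F'}\iff F-F'\subseteq Z_k.$$
By (2) and (3), $\mathcal L^*(H_k)$ is a Boolean algebra. Since $H_k$ is coinfinite, it is hyperhypersimple by Lachlan's characterization [6], and in particular simple.

The relation $W_e-H_k=^*X^k_F$ is $\Sigma^0_3$. So $0''$ can pass in both directions between c.e. indices and codes for finite or cofinite sets $F$.

Fix $k_0$ with $Z_{k_0}=\emptyset$. We claim that
$$H_k\text{ is automorphic to }H_{k_0}\iff Z_k\le_T0''.$$

Suppose $Z_k\le_T0''$, and let $\pi$ enumerate $\omega-Z_k$ in increasing order. Then
$$H_k\cup X^k_F\longmapsto H_{k_0}\cup X^{k_0}_{\pi^{-1}(F)}$$
is a $\Delta^0_3$ isomorphism $\mathcal L^*(H_k)\to\mathcal L^*(H_{k_0})$. By Maass's theorem the two sets are automorphic.

Conversely, suppose they are automorphic. The oracle $0''$ decides whether $W_e\subseteq^*H_{k_0}$, by finding the corresponding $F$ and checking whether it is empty. By Corollary 4.3, $0''$ also decides whether $W_e\subseteq^*H_k$. Applying this to an index of $H_k\cup X^k_n$ decides whether $n\in Z_k$. This proves the claim.

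The index set of computable sets is $\Sigma^0_3$-complete [9, Chapter IV]. Relativizing to $0''$ shows that $\{k:Z_k\le_T0''\}$ is $\Sigma^0_5$-complete. So the orbit of $H_{k_0}$ is $\Sigma^0_5$-hard. Together with the upper bound, this proves Theorem 4. ∎

## References

1. P. Cholak, *Some recent research directions in the computably enumerable sets*, in The Incomputable, Springer, 2017; arXiv:1312.5979.
2. P. Cholak, R. Downey and L. Harrington, *On the orbits of computably enumerable sets*, J. Amer. Math. Soc. 21 (2008), 1105–1135.
3. P. Cholak and L. Harrington, *Isomorphisms of splits of computably enumerable sets*, J. Symbolic Logic 68 (2003), 1044–1064.
4. P. Cholak and L. Harrington, *Extension theorems, orbits, and automorphisms of the computably enumerable sets*, Trans. Amer. Math. Soc. 360 (2008), 1759–1791; arXiv:math/0408279.
5. R. Friedberg, *Three theorems on recursive enumeration*, J. Symbolic Logic 23 (1958), 309–316.
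6. A. Lachlan, *On the lattice of recursively enumerable sets*, Trans. Amer. Math. Soc. 130 (1968), 1–37.
7. W. Maass, *On the orbits of hyperhypersimple sets*, J. Symbolic Logic 49 (1984), 51–62.
8. R. Soare, *Automorphisms of the lattice of recursively enumerable sets. Part I: Maximal sets*, Ann. of Math. 100 (1974), 80–120.
9. R. Soare, *Recursively Enumerable Sets and Degrees*, Springer, 1987.
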